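\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\bf Local biholomorphisms that pull lines back to algebraic curves: finiteness of fibers and the uniqueness of Alp\"oge's map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $F:X\to\C^n$, $n\ge2$, be a local biholomorphism of a Stein manifold, and suppose that the pre-image of the generic complex line is a connected algebraic curve of bounded topological type. We prove that $F$ is either an \'etale morphism of algebraic varieties, or the product of a function of one variable with the identity. When $X=\C^n$ and the curves have genus at most one, we determine $F$ completely. Up to coordinates, it is a function of one variable or Alp\"oge's counterexample to the Jacobian conjecture, in either case times an identity map. Examples show that connectedness of the pre-images of all lines does not imply injectivity, contrary to a conjecture of Nollet and Xavier.
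\end{abstract}

\section{Introduction.}

A local biholomorphism $F:X\to\C^n$ pulls the complex lines of the target back to smooth curves, and one may ask how much of $F$ these curves determine. Nollet and Xavier \cite{NX} used them to prove injectivity, and Chen and Xavier \cite{CX} used them to bound a fiber. Both results need information about \emph{every} line through a point. We show that a condition on the generic line determines the structure of the whole map.

\begin{thm}\label{main}
Let $X$ be a connected Stein manifold of dimension $n\ge2$ and $F:X\to\C^n$ a local biholomorphism. Assume that, for some integers $g$ and $N$, the pre-image of the generic complex line is biholomorphic to a compact connected Riemann surface of genus $g$ with at most $N$ points removed. Then exactly one of the following holds.
\vskip3pt
\noindent a) There is a finite morphism $\pi:Y\to\C^n$ from a normal affine variety such that $X$ is the complement in $Y$ of a (possibly empty) algebraic hypersurface, and $F=\pi|_X$. In particular, the fibers of $F$ are finite, of bounded size.
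\vskip3pt
\noindent b) After a linear change of coordinates in the target, $X\cong B\times\C^{n-1}$ and $F=\varphi\times\id$. Here $B$ is a finitely punctured compact Riemann surface, and $\varphi:B\to\C$ has an essential singularity at a puncture.
\end{thm}

\emph{Generic} means outside a proper Zariski closed subset $\Sigma$ of the variety of affine lines in $\C^n$. The lines of $\Sigma$ are called \emph{exceptional}, and nothing is assumed about them. A map satisfying the hypothesis will be said to be of \emph{finite type} and \emph{genus} $g$. By Bertini's theorem every Keller map, that is, every polynomial local biholomorphism of $\C^n$, is of finite type.

In low genus the algebraic case can be made explicit. In July 2026 Alp\"oge \cite{Al} disproved the Jacobian conjecture in dimension three with the three-sheeted Keller map $\A=(\A_1,\A_2,\A_3)$, where
\begin{align*}
\A_1&=(1+xy)^3z+y^2(1+xy)(4+3xy),\\
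\A_2&=y+3x(1+xy)^2z+3xy^2(4+3xy),\\
\A_3&=2x-3x^2y-x^3z.
\end{align*}
Counterexamples with any number $d\ge3$ of sheets, and essentially higher-dimensional ones, have since been found (see \cite{Ga}). The pre-images of lines single out $\A$ among all of them, and indeed among all entire maps.

\begin{thm}\label{class}
Let $F:\C^n\to\C^n$, $n\ge2$, be a local biholomorphism of finite type and genus at most one. Then $F=\alpha\circ G\circ\Phi$, where $\alpha$ is an affine automorphism, $\Phi$ is a holomorphic automorphism, and either
\vskip3pt
\noindent a) $G=\varphi\times\id_{\C^{n-1}}$, with $\varphi$ entire and $\varphi'$ nowhere zero, or
\vskip3pt
\noindent b) $n\ge3$ and $G=\A\times\id_{\C^{n-3}}$.
\vskip3pt
\noindent Conversely, all these maps are of finite type and genus zero.
\end{thm}

\begin{cor}\label{keller}
A non-invertible Keller map of $\C^n$ has genus at least two, unless it equals $\alpha\circ(\A\times\id)\circ\Phi$ with $\alpha$ affine and $\Phi$ a polynomial automorphism.
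\end{cor}

Genus two does occur, and Theorem \ref{main} fails if the generic pre-image is only assumed to be connected (see Section 4).

A smooth algebraic surface homeomorphic to $\mathbb R^4$ is isomorphic to $\C^2$, by Ramanujam's theorem \cite{Ra}. Theorem \ref{main} therefore gives, in every genus:

\begin{cor}
If $F:\C^2\to\C^2$ is a local biholomorphism of finite type, there is a holomorphic automorphism $\Phi$ such that $F\circ\Phi$ is either polynomial or, in suitable linear coordinates, of the form $\varphi\times\id$.
\end{cor}

Thus the plane Jacobian conjecture, which we do not settle, is equivalent to the statement that every local biholomorphism of $\C^2$ of finite type is as in Theorem \ref{class} a).

We now compare these results with earlier work. It is proved in \cite{NX} that a value $q$ is taken only once if every line through $q$ pulls back to a connected rational curve (see also \cite{X}). Theorem \ref{class} lists what becomes possible when the condition is imposed only on the generic line. In \cite{CX} the fiber over $q$ is shown to be finite if the generic line through $q$ has $1$-connected pre-image and the other lines through $q$ have pre-images with finitely many components. The map $(e^{z_1}-1,z_2)$ is given there to show that the second hypothesis is needed. Theorem \ref{main} says that, for maps of finite type and any genus, products of this kind are the only obstruction. It does not contain the theorem of \cite{CX}, which allows the pre-images to be discs and uses only the lines through $q$.

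Two other precedents should be mentioned. Nishino \cite{N1} proved that an entire \emph{function} of two variables whose level curves are algebraic is, after an automorphism, a function of a polynomial. The description of $\A$ through the roots of a binary cubic is explained in \cite{Ta} and \cite{vD}. The latter paper studies divisors in projective bundles over $\PP^1$ whose complement is an affine space. The last step in our proof of Theorem \ref{class} is a computation in that setting; the new point is that the setting is forced.

Here is an outline of the proof of Theorem \ref{main}. If the fibers are bounded, classical results on pseudoconvex domains lead to a). Otherwise, take a point $q$ with infinite fiber. The $L^2$ extension theorem places the pre-images of the lines through $q$ in a pencil on a projective surface, and any finite part of $F^{-1}(q)$ can be made into the base locus of this pencil. A curve of fixed genus and very large self-intersection is a section of a ruling, as in Hartshorne's theorem \cite{Ha}. The ruling yields many lines that lift to $X$ in their entirety. These lines turn out to be parallel, and a plurisubharmonic function then shows that all lines in their direction lift.

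\section{Proof of the main result.}

Throughout this section $F$ is as in Theorem \ref{main}. We write $X_V=F^{-1}(V)$ for an affine subspace $V$, and $C_l$ for the compactification of $X_l$ when $l\notin\Sigma$. An \emph{algebraic curve} is a compact connected Riemann surface minus a finite set. A point $q\in\C^n$ is \emph{ordinary} if some line through it is not exceptional. All points outside a proper algebraic subset are ordinary.

We use three known facts.
\vskip3pt
\noindent (O) For $p\in X$ let $\delta(p)$ be the radius of the largest ball about $F(p)$ that lifts through $p$. For $v\ne0$ define $\delta_v(p)$ in the same way, using discs in the line $F(p)+\C v$. Since $X$ is Stein, $-\log\delta$ and $-\log\delta_v$ are plurisubharmonic or identically $-\infty$ \cite[Ch.~2]{JP}. Hence, if $\delta_v=\infty$ on a set of positive measure, then $\delta_v\equiv\infty$.
\vskip3pt
\noindent (E) Let $a:M\to\Delta$ be a holomorphic submersion from a Stein surface to a disc. Every $L^2$ holomorphic $1$-form on a fiber is the restriction of $u/da$ for some $L^2$ holomorphic $2$-form $u$ on $M$ \cite{OT}. By Fubini's theorem, $u/da$ is then $L^2$ on almost every fiber.
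\vskip3pt
\noindent (P) By Picard's theorem, a locally injective holomorphic function on an algebraic curve has a \emph{degree} $d\in\{1,2,\dots,\infty\}$. All but finitely many values are taken exactly $d$ times, and none more often.

\begin{lem}\label{all}
For every line $l$, exceptional or not, $b_1(X_l)\le 2g+N$ and each component of $X_l$ is an algebraic curve.
\end{lem}

\begin{proof}
Choose a holomorphic family of lines $l_a$, $a\in\Delta$, with $l_0=l$ and $l_a\notin\Sigma$ for $a\ne0$. Then $M=\{(p,a):F(p)\in l_a\}$ is a Stein surface, submersive over $\Delta$. Let $x$ be an affine coordinate on $l_a$ depending holomorphically on $a$.

Given $r$ homologically independent cycles on $X_l$, there are holomorphic forms $h_1dx,\dots,h_rdx$ on $X_l$ with invertible period matrix, because $X_l$ is Stein. Extend the $h_i$ to $M$ and move the cycles to a nearby fiber. The period matrix stays invertible, so $r\le2g+N$.

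For $a\neq0$ the $L^2$ holomorphic forms on $X_{l_a}$ extend to $C_{l_a}$, so they form a space of dimension $g$. Linear independence persists on nearby fibers. Hence, by (E), $X_l$ carries at most $g$ independent $L^2$ holomorphic forms. A component of $X_l$ has finite $b_1$, so it is a compact Riemann surface minus finitely many points and closed discs. If a disc occurred, forms with poles inside it would give infinitely many independent $L^2$ forms.
\end{proof}

\begin{lem}\label{dich}
Either the fibers of $F$ have bounded size, or almost every fiber is infinite.
\end{lem}

\begin{proof}
The sets $E_d=\{q:\#F^{-1}(q)\le d\}$ are closed. Suppose that $E_d$ has positive measure, and let $q$ be ordinary. By Fubini's theorem some non-exceptional line through $q$ meets $E_d$ in an infinite set. By (P) this line lies in $E_d$. Thus $E_d$ contains all ordinary points, and $E_d=\C^n$.
\end{proof}

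\begin{prop}\label{bounded}
If the fibers of $F$ have bounded size, then a) of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Let $d$ be the largest size of a fiber, $\Omega$ the open set where it is attained, and $K=\C^n-\Omega$. Over $\Omega$ the map $F$ is a covering, and
$$\operatorname{dist}(q,K)=\min\{\delta(p):F(p)=q\}.$$
By (O), $\Omega$ is pseudoconvex.

If a line $l$ meets $\Omega$, then by Lemma \ref{all} and (P) the degrees of the components of $X_l$ add up to $d$, and $l\cap K$ is finite. In particular $K$ has measure zero. If moreover $l\notin\Sigma$, each point of $l\cap K$ is the image of a puncture, so there are at most $N$ of them.

At a point of $K$, take as last coordinate axis a line that meets $\Omega$. Near this point $K$ projects properly, with finite fibers, to a polydisc in $\C^{n-1}$. A closed set with this property and with pseudoconvex complement is an analytic hypersurface, by the theorem of Hartogs, Oka and Nishino \cite[Ch.~4]{N2}. Since $K$ meets almost every line in at most $N$ points, Crofton's formula shows that its volume in the ball of radius $r$ is $O(r^{2n-2})$. Hence $K$ is algebraic \cite{St}.

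By the Riemann existence theorem, the connected covering $F^{-1}(\Omega)\to\Omega$ extends to a finite morphism $\pi:Y\to\C^n$ with $Y$ normal and affine. The inclusion $F^{-1}(\Omega)\to Y$ is locally bounded on $X$, so it extends to a holomorphic map $j:X\to Y$ with $\pi\circ j=F$. This map is an immersion into a locally irreducible space of the same dimension, hence a local biholomorphism. It is injective over $\Omega$, and therefore everywhere.

Let $D$ be the union of the components of $\pi^{-1}(K)$ that miss $X$. The complement of $X$ in $Y-D$ lies in a hypersurface each of whose components meets $X$. By the Hartogs--Thullen extension theorem and normality, every holomorphic function on $X$ extends to $Y-D$. As $X$ is dense and holomorphically convex, $X=Y-D$.
\end{proof}

The remaining case is covered by the following statement.

\begin{thm}\label{lift}
If almost every fiber of $F$ is infinite, then $\delta_v\equiv\infty$ for some $v\ne0$.
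\end{thm}

Let us first deduce Theorem \ref{main}. Choose coordinates with $v=\partial/\partial z_n$. The lift of $v$ to $X$ is a complete vector field. Its flow identifies $X$ with $X'\times\C$ and $F$ with $F'\times\id$, where $X'=F^{-1}\{z_n=0\}$ is connected and Stein. The pre-image under $F$ of a line not parallel to $v$ is isomorphic to the pre-image under $F'$ of its projection. If $n\geq3$, the map $F'$ is therefore again of finite type with unbounded fibers, and we repeat the argument. We end with $X=B\times\C^{n-1}$ and $F=\varphi\times\id$, where $B\cong X_l$ for generic $l$. Since $\varphi$ has infinite fibers, it has an essential singularity. \qed

\vskip10pt
Next we reduce Theorem \ref{lift} to the case $n=2$. Let $n\ge3$. The directions $v$ such that all lines parallel to $v$ are exceptional form a proper algebraic subset $\mathcal D\subset\PP^{n-1}$. We claim that a generic affine plane $\Pi$ has the following property:
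\begin{equation}\label{plane}
\text{if all lines of $\Pi$ parallel to $v$ are exceptional, then $v\in\mathcal D$.}
\end{equation}
Here $v$ denotes a direction in $\Pi$. Such a pencil of parallel lines lies in one irreducible component $\Sigma_0$ of $\Sigma$. The pairs $(l,\Pi)$ with $l\in\Sigma_0$ and $l\subset\Pi$ form an irreducible variety of dimension at most $(2n-3)+(n-2)$. Consider the closed subset where all translates of $l$ in $\Pi$ belong to $\Sigma_0$. If it is the whole variety, then $\Sigma_0$ is invariant under translations and its directions lie in $\mathcal D$. Otherwise it has dimension at most $3n-6$, and its projection to the space of planes has fibers of positive dimension. The space of planes has dimension $3n-6$, so the claim follows.

Fix a generic two-dimensional linear subspace $W$, so that $\mathcal D\cap\PP(W)$ is finite. Almost every translate $\Pi$ of $W$ satisfies (\ref{plane}), contains a non-exceptional line, and has infinite fibers over almost all of its points. The Stein surface $X_\Pi$ is connected, since the images of two components would be met by a common non-exceptional line.

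The two-dimensional case gives $v\in W$ with $\delta_v=\infty$ on $X_\Pi$. Almost every line of $\Pi$ parallel to $v$ then has disconnected pre-image. As $\Sigma$ is closed, (\ref{plane}) gives $v\in\mathcal D\cap\PP(W)$. This set being finite, one direction $v$ serves for a non-null set of translates. By (O), $\delta_v\equiv\infty$ on $X$.

\vskip10pt
From now on $n=2$. Fix an ordinary point $q$ with infinite fiber $\{p_1,p_2,\dots\}$. The lines through $q$ form a $\PP^1$, and only finitely many of them are exceptional. Let $\Lambda\subset\C^2$ be the union of these. The surface
$$M=\{(p,l)\in X\times\PP^1:F(p)\in l\}$$
is the blow-up of $X$ at the $p_j$, and its fiber over $l$ is $X_l$. The following lemma is proved in the Appendix.

\begin{lem}\label{pencil}
There are a smooth projective surface $S$, a morphism $S\to\PP^1$ and a meromorphic map $\Psi:M\dashrightarrow S$ over $\PP^1$ with this property: for almost every $l$ the fiber $S_l$ is $C_l$, and $\Psi$ restricts to the inclusion $X_l\subset C_l$.
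\end{lem}

We also regard $\Psi$ as a meromorphic map on $X$.

\begin{lem}\label{base}
For each $m$ there is a smooth projective surface $S_m$, birational to $S$, such that $\Psi:X\dashrightarrow S_m$ embeds a neighborhood of $\{p_1,\dots,p_m\}$, and the pencil $\{C_l\}$ has no base points other than $\Psi(p_1),\dots,\Psi(p_m)$.
\end{lem}

\begin{proof}
Only finitely many germs of curves at $p_1,\dots,p_m$ are contracted by $\Psi$. Blowing up $S$ at the image of such a curve lowers the order of vanishing of the Jacobian of $\Psi$ along it. After finitely many blow-ups, none is contracted.

Let $W_j$ be a small ball about $p_j$ and $Z_j$ the normalization of the graph of $\Psi|_{W_j}$. The map $Z_1\sqcup\dots\sqcup Z_m\to S$ has discrete fibers, so it is open and locally a finite branched covering. Since $\Psi$ is injective on almost every $X_l$, this map is an open embedding. In particular $Z_j$ is smooth, and the proper modification $Z_j\to W_j$ is a succession of point blow-ups over $p_j$. Contracting the corresponding curves in $S$ gives $S_m$.
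\end{proof}

Call a point $p\in X_l$ \emph{solitary on $l$} if its component in $X_l$ contains no other point of $F^{-1}(F(p))$.

\begin{prop}\label{ruling}
There is a holomorphic map $s$ from $X$ to a compact Riemann surface such that the values $b_j=s(p_j)$ are distinct and $s^{-1}(b_j)\subset F^{-1}(\Lambda)$ for all $j$. Moreover, each $p_j$ is solitary on some exceptional line.
\end{prop}

\begin{proof}
Take $m>4g+5$. A general member $H$ of the pencil on $S_m$ is a smooth curve of genus $g$ with $H^2=m$, and is therefore nef. Contract successively the $(-1)$-curves disjoint from $H$. This does not affect the base points, and afterwards $H\cdot E\ge1$ for every $(-1)$-curve $E$.

The canonical class satisfies $K\cdot H=2g-2-m<0$. Hence the surface has Kodaira dimension $-\infty$ and $K^2\le9$, so that
$$(K+H)^2=K^2+4g-4-m<0.$$
Thus $K+H$ is not nef. By the cone theorem it is negative on some $K$-negative extremal ray. This ray is not spanned by a $(-1)$-curve. Nor is the surface $\PP^2$, for then $H$ would be a line or a conic, and $m\le4$. So the ray is spanned by the fiber $f$ of a $\PP^1$-bundle $\rho:S_m\to B_m$, and $H\cdot f\le1$. Since $H^2>0$, we have $H\cdot f=1$.

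The meromorphic map $s_m=\rho\circ\Psi$ is holomorphic at $p_1,\dots,p_m$ and induces an isomorphism $C_l\to B_m$ for almost every $l$. For $m'>m$, the resulting isomorphisms $B_m\to C_l\to B_{m'}$ all agree at the $m$ points $s_m(p_j)$, $j\le m$. A non-trivial automorphism in genus $g$ has at most $2g+2$ fixed points, so these isomorphisms do not depend on $l$. All the $s_m$ are therefore one and the same map $s$. It is holomorphic at every $p_j$ and injective on almost every $X_l$, $l\ni q$. In particular the $b_j$ are distinct.

Let $\Gamma$ be an irreducible component of the curve $s^{-1}(b_j)$. If $F(\Gamma)$ were not contained in a line through $q$, then $\Gamma$ would meet $X_l-F^{-1}(q)$ for an open set of lines $l\ni q$, contradicting injectivity. So $\Gamma$ is a component of $X_l$ for some $l\ni q$. It contains no $p_i$ with $i\ne j$. Hence $X_l$ is disconnected and $l$ is exceptional. This proves the inclusion, and taking $\Gamma$ through $p_j$ shows that $p_j$ is solitary on $l$.

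Finally, all the curves $s^{-1}(b_j)$ would pass through any point of indeterminacy of $s$. This is impossible, because $F^{-1}(\Lambda)$ has finitely many branches at each point.
\end{proof}

A \emph{complete lift} of a line $l$ is a component of $X_l$ that is mapped biholomorphically onto $l$.

\begin{lem}\label{complete}
There is an irreducible curve $\Sigma_0\subset\Sigma$ in which a set of lines of positive measure have complete lifts.
\end{lem}

\begin{proof}
Let $I=\{(z,l):z\in l\in\Sigma\}$, an algebraic set of dimension at most two. Let $T\subset I$ consist of the pairs such that infinitely many points of $F^{-1}(z)$ are solitary on $l$. Being solitary is a closed condition on $(p,l)$, because a path in $X_l$ joining two points of a fiber persists under small perturbations. The pairs with at least $k$ solitary points thus form a $\sigma$-compact set, and $T$ is Borel.

Proposition \ref{ruling} applies with almost any point of $\C^2$ in place of $q$, and only finitely many exceptional lines pass through such a point. So $T$ projects onto a set of full measure in $\C^2$, and has positive four-dimensional measure. By Fubini's theorem, some curve $\Sigma_0\subset\Sigma$ contains a set of lines $l$ of positive measure for which $(z,l)\in T$ for uncountably many $z$.

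Fix such a line. By Lemma \ref{all} and (P), a component of $X_l$ of degree at least two contains only finitely many solitary points. There are countably many components, so infinitely many of them have degree one. Each of these is isomorphic to $l$ minus a finite set. Since $b_1(X_l)$ is finite, all but finitely many are complete lifts.
\end{proof}

\begin{lem}\label{parallel}
The lines of $\Sigma_0$ are parallel.
\end{lem}

\begin{proof}
Let $\gamma\cong\C$ be a complete lift of a line that does not contain $q$. It meets $F^{-1}(\Lambda)$ in a finite set, so $s|_\gamma$ omits all but finitely many of the $b_j$. Hence $s$ is constant on $\gamma$.

Suppose that the lines of $\Sigma_0$ are not parallel. Apart from finitely many, they miss $q$ and can be written locally as
$$l_\tau=\{z_2=\tau z_1+\beta(\tau)\},$$
with $\beta$ holomorphic. In one such chart, uncountably many $l_\tau$ have a complete lift $\gamma_\tau$. Let $r(\tau)$ be the point of $\gamma_\tau$ over $z_1=0$. Since $X$ is second countable, there are among these parameters a $\tau_0$ and distinct $\tau_k\to\tau_0$ with $r(\tau_k)\to r(\tau_0)$.

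The line $l_{\tau_k}$ meets $l_{\tau_0}$ at a point whose first coordinate tends to $-\beta'(\tau_0)$. Choose $R>|\beta'(\tau_0)|$. The map $F$ is injective on a neighborhood $U$ of the disc $\{|z_1|\le R\}$ in $\gamma_{\tau_0}$. For large $k$, uniqueness of lifts shows that the corresponding disc in $\gamma_{\tau_k}$ lies in $U$. Hence $\gamma_{\tau_k}$ meets $\gamma_{\tau_0}$, and the two curves lie in the same fiber of $s$. This fiber then has infinitely many irreducible components accumulating at $r(\tau_0)$, which is absurd.
\end{proof}

Let $v$ be the common direction of the lines of $\Sigma_0$. By Lemma \ref{complete}, $\delta_v=\infty$ on a subset of $X$ of positive measure, and (O) gives $\delta_v\equiv\infty$. This proves Theorem \ref{lift}, and with it Theorem \ref{main}. \qed

\section{Maps of genus zero and one.}

We prove Theorem \ref{class} and Corollary \ref{keller}. In case b) of Theorem \ref{main} the curve $B$ is simply connected, so $B=\C$ and we are done. Assume that case a) holds. Then the source $X\cong\C^n$ has an algebraic structure for which $F$ is a morphism. If $F$ is polynomial, we take the usual structure; a) holds for it by Zariski's main theorem.

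Let $\pi:\overline Y\to\PP^n$ be the normalization of $\PP^n$ in $\C(X)$, let $d$ be its degree, and let $H$ be the pull-back of the hyperplane at infinity $H_\infty$. The divisor $H$ is ample, and $\overline Y-X$ is a union of prime divisors $D_1,\dots,D_r$.

\begin{lem}\label{boundary}
The classes of the $D_i$ in the divisor class group $\mathrm{Cl}(\overline Y)$ are linearly independent, and the quotient by their span is torsion-free.
\end{lem}

\begin{proof}
Let $h$ be a rational function whose divisor on $X$ is divisible by $k$. Since $X$ is simply connected, $h$ has a meromorphic $k$-th root on $X$. This root is single-valued and algebraic over $\C(X)$, hence rational. The second assertion follows. If the divisor of $h$ is supported on the $D_i$, the same argument shows that it is divisible by every $k$, so it is zero.
\end{proof}

If $d=1$, the lemma gives $X=\PP^n-H_\infty$, and $F$ is an automorphism. Let $d\ge2$. The ramification divisor
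\begin{equation}\label{ram}
R\sim K_{\overline Y}+(n+1)H
\end{equation}
is supported on the $D_i$. It has a component that does not lie over $H_\infty$, because a connected cover of degree $d$ of a generic line must ramify at a finite point.

Let $Y_n\to\overline Y$ be a resolution that is an isomorphism over the smooth locus. Let $Y_n\supset Y_{n-1}\supset\dots\supset Y_1=C_l$ be the pre-images of a general flag of linear subspaces. They are smooth and connected, and $H$ is nef and big on each. Since $Y_n$ contains $X$ as a Zariski open set, it is simply connected and $H^1(Y_n,\mathcal O)=0$. Kawamata--Viehweg vanishing gives $H^2(Y_i,-H)=0$ for $i\ge3$, and so
\begin{equation}\label{irr}
H^1(Y_i,\mathcal O)=0,\qquad 2\le i\le n.
\end{equation}

\noindent{\bf Case 1}: $g=1$.
\vskip3pt
\noindent We have $H^1(Y_i,K_{Y_i}+(i-2)H)=0$, by Kawamata--Viehweg vanishing if $i\ge3$ and by (\ref{irr}) and duality if $i=2$. By adjunction, a non-zero holomorphic $1$-form on $Y_1$ therefore lifts to a section of $K_{Y_n}+(n-1)H$. The image in $\overline Y$ of its divisor is effective, and has degree $2g-2=0$ with respect to the ample class $H$. So this image is zero, and (\ref{ram}) gives $R\sim2H$. This contradicts Lemma \ref{boundary}.

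\vskip8pt
\noindent{\bf Case 2}: $g=0$.
\vskip3pt
\noindent Here $h^0(Y_1,H)=d+1$, and (\ref{irr}) gives $h^0(\overline Y,H)=n+d$. A polarized variety with this property is embedded by $H$ as a variety of minimal degree. It is a quadric, the Veronese surface or a cone over it, or a rational normal scroll, possibly a cone (\cite[\S5]{Fu}, \cite{EH}).

Since $r\ge2$, the class group has rank at least two. This leaves only the scrolls that are the image of a small contraction $\PP(\mathcal E)\to\overline Y$, possibly an isomorphism. Here $\mathcal E$ is a globally generated bundle of rank $n$ and degree $d$ on $\PP^1$, and the quadrics of rank four are included. If $f$ is the class of a fiber, then
$$\mathrm{Cl}(\overline Y)=\mathbb ZH\oplus\mathbb Zf,\qquad K_{\overline Y}\sim-nH+(d-2)f,\qquad R\sim H+(d-2)f.$$
By Lemma \ref{boundary}, $r=2$ and $D_1,D_2$ form a basis. One of them, say $D_1$, lies over $H_\infty$, and the other does not. The class $H$ is primitive, so $H=D_1$ and $\pi$ is unramified along $D_1$. Then $R$ is a multiple of $D_2$. Its class is also primitive, so $R=D_2$. As $H$ and $H+(d-2)f$ form a basis, $d=3$.

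The map $\PP(\mathcal E)\to\PP^n$ is given by a surjection $\mathcal O^{n+1}\to\mathcal E$ with kernel $\mathcal O(-3)$. Thus $\PP(\mathcal E)$ is a hypersurface $\{P_w(T)=0\}$ in $\PP^n\times\PP^1$, where the binary cubic $P_w$ depends linearly on the homogeneous coordinates of $w$. Removing $H$ and $R$ leaves exactly the locus that is \'etale over $\C^n$. Hence
\begin{equation}\label{roots}
X=\{(w,T)\in\C^n\times\PP^1: T\text{ is a simple root of }P_w\},\qquad F(w,T)=w.
\end{equation}

The cubics $P_w$, $w\in\C^n$, form an affine space. Let $V$ be the vector space of their differences. Since $H$ is irreducible, it contains no fiber of the scroll, so the cubics of $V$ have no common root. They define a morphism $\lambda:\PP^1\to\PP(V^*)$.

Consider the fiber of $X$ over $T\in\PP^1$. It is the affine hyperplane $\{w:P_w(T)=0\}$ minus the zero set of the affine function $w\mapsto P_w'(T)$, the derivative being taken in a local chart. This function does not vanish identically on the hyperplane, because $R$ contains no fiber. It is constant there exactly when $T$ is a critical point of $\lambda$. So the fiber is $\C^{n-1}$ at critical points and $\C^*\times\C^{n-2}$ elsewhere. Taking Euler characteristics,
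$$1=\chi(X)=\#\{\text{critical points of }\lambda\}.$$

If $\dim V=4$, then $\lambda$ is an embedding. If $\dim V=2$, it is a self-map of $\PP^1$ of degree three, with at least two critical points. Therefore $\dim V=3$, and $n\geq3$.

Place the critical point at $T=\infty$. On $V$ the coefficient of $T^2$ is then a fixed multiple of that of $T^3$, and a translation of $T$ makes it zero. The coefficient of $T^2$ in $P_w$ is now a constant. It is non-zero, since the fiber of $X$ over $\infty$ is not empty. After scaling, and in suitable affine coordinates,
\begin{equation}\label{cubic}
P_w(T)=w_3T^3-2T^2+w_2T-2w_1.
\end{equation}
By Lemma \ref{alpoge} in the Appendix, the map (\ref{roots}) is then algebraically isomorphic to $\A\times\id$.

Conversely, the pre-image of a generic line under $\varphi\times\id$ is a graph over $\C$. On a generic line, (\ref{cubic}) has degree one in the parameter of the line, so $\A\times\id$ has genus zero. This proves Theorem \ref{class} and Corollary \ref{keller}. \qed

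\section{Examples.}

\noindent A) The bound on the genus in Corollary \ref{keller} is sharp.
\vskip5pt
Let $F=(\A_1-\A_2^2,\A_2,\A_3)$. By Lemma \ref{alpoge}, the pre-image of a generic line is birational to a curve of bidegree $(2,3)$ in $\PP^1\times\PP^1$, so $g\le2$. The points with fewer than three pre-images under $\A$ form the irreducible quartic
$$27w_1^2w_3^2-18w_1w_2w_3+w_2^3w_3+16w_1-w_2^2=0,$$
on which the discriminant of (\ref{cubic}) vanishes. The corresponding surface for $F$ is obtained by replacing $w_1$ with $w_1+w_2^2$, and has degree six. So $F$ is not of the form $\alpha\circ\A\circ\Phi$ with $\alpha$ affine, and Corollary \ref{keller} gives $g=2$.

\vskip10pt
\noindent B) Connectedness alone does not suffice in Theorem \ref{main}, even if it holds for every line.
\vskip5pt
Consider the local biholomorphism
$$F(z_1,z_2)=(z_1,\;e^{z_2}+z_1^5+z_1^2)$$
of $\C^2$. All its non-empty fibers are infinite. The line $w_1=c$ pulls back to a line. The line $w_2=aw_1+b$ pulls back to the Riemann surface of $\log h$, where $h(z)=az+b-z^5-z^2$. This surface is connected if the multiplicities of the roots of $h$ have no common factor. They add up to five, and $h$ is not a fifth power, so this is always the case. Thus every line has connected pre-image. On the other hand, a map as in Theorem \ref{main} b) has lines with disconnected pre-image.

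Nollet and Xavier conjectured \cite[Remark 2.3]{NX} that a local biholomorphism of $\C^n$ is injective whenever all complex lines have connected pre-images. This example disproves the conjecture for $n=2$.

\vskip10pt
\noindent C) For $n\ge3$ that conjecture fails even for polynomial maps.
\vskip5pt
Put $u_1=z_1$ and $u_k=z_k+u_{k-1}^2$ for $2\le k\le n$. Then
$$\Theta=(u_n,\;u_{n-2},\;u_{n-1}+u_n^2,\;u_1,\dots,u_{n-3})$$
is a polynomial automorphism, and $F=\Theta^{-1}\circ(\A\times\id)$ is a non-injective Keller map.

Restrict $\Theta$ to any line $l$, with parameter $t$. Its first three components satisfy $\deg w_1=e$, $\deg w_2\le e$ and $\deg w_3=2e$, where $e$ is a power of $2$. Suppose that (\ref{cubic}) has a root $T\in\C(t)$. It is non-zero, and grows like $t^m$ at infinity for some integer $m$. The four terms of (\ref{cubic}) then have orders of growth $2e+3m$, $2m$, at most $e+m$, and $e$. If $m\ge0$, the first is strictly the largest. If $m<0$, the middle two are less than $e$, and $2e+3m\ne e$ because $3\nmid e$. In both cases the terms cannot cancel.

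Hence (\ref{cubic}) is irreducible over $\C(t)$. As one of its coefficients is a non-zero constant, it defines an irreducible curve in $l\times\PP^1$. By Lemma \ref{alpoge}, $F^{-1}(l)$ is a non-empty Zariski open subset of this curve, and so is connected.

\section{Appendix.}

Lemma \ref{pencil} is a global form of Nishino's compactification of Stein families of algebraic curves \cite{N1}. We include a proof adapted to our situation. The use of $L^2$ extension in questions of this kind goes back to Ohsawa \cite{Oh}.

\begin{proof}[Proof of Lemma \ref{pencil}]
Take $q=0$, and let $E=\{p_1\}\times\PP^1\subset M$. Let $x$ be a non-zero linear function on $\C^2$. It is a local coordinate at $p_1$ on all but one of the curves $X_l$.

Fix $\nu>2g$. For all but finitely many $l$ there is a unique meromorphic function $t_\nu$ on $C_l$ with the following properties. Its only pole is at $p_1$, and its expansion there begins with $x^{-\nu}$. The coefficient of $x^{-i}$ vanishes whenever $0\le i<\nu$ and $i$ is the pole order of a function regular away from $p_1$. We claim that these functions agree, for almost every $l$, with a meromorphic function on $M$. By uniqueness it is enough to prove this over a small disc $\Delta$ about an arbitrary point of $\PP^1$, with coordinate $a$.

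Choose a linear function $y$ such that $(y,a)$ identifies a neighborhood of $E$ in $M_\Delta$ with $\{|y|<2\}\times\Delta$. The double cover of this neighborhood defined by $\sqrt{y^6-1}$ is trivial over $|y|>1$. Glue it to the trivial double cover of the rest of $M_\Delta$. We obtain a smooth surface $\widetilde M$, submersive over $\Delta$, which is Stein because it is finite over $M_\Delta$.

For non-exceptional $l$, the fiber of $\widetilde M$ is a finitely punctured double cover of $C_l$ with six branch points. Its anti-invariant $L^2$ holomorphic forms are the sections of a line bundle of degree $2g+1$ on $C_l$. This bundle is very ample and has $g+2$ independent sections. Extend a basis from one such fiber by (E), and take anti-invariant parts $u_0,\dots,u_{g+1}$. The forms $u_i/da$ are $L^2$ on almost every fiber. They are independent outside a discrete subset of $\Delta$, as one sees from their Wronskian along $y=0$. So the quotients $f_i=u_i/u_0$ are meromorphic functions on $M_\Delta$ that embed $C_l$ in $\PP^{g+1}$ for almost every $l\in\Delta$.

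Let $k$ be the field of meromorphic functions on $\Delta$. The expansions of the $f_i$ along $E$ lie in $k((x))$. The homogeneous relations of a given degree among the $f_i$ are therefore the solutions of a linear system over $k$. Outside a countable subset of $\Delta$, solving these systems commutes with specialization. Hence the relations define a projective scheme $C$ over $k$ that specializes to $C_l$ for almost every $l$.

The scheme $C$ is defined over a finitely generated $\C$-subalgebra of $k$. Any non-empty Zariski open subset of the spectrum of this algebra contains the points given by almost all $l$. It follows that $C$ is a smooth, geometrically connected curve of genus $g$. It also follows that the Riemann--Roch spaces at the $k$-point defined by $E$ specialize to those of $(C_l,p_1)$. The conditions defining $t_\nu$ thus determine an element of $k(C)=k(f_1,\dots,f_{g+1})$ with the required specializations. This proves the claim.

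The functions $t=t_{2g+1}$ and $t'=t_{2g+2}$ have coprime degrees, so they generate the function field of $C$ and of almost every $C_l$. The monic minimal polynomial of $t'$ over $k(t)$ has coefficients in $k[t]$, and specializes to the corresponding polynomial for almost every $C_l$. Its coefficients for different discs therefore patch together to meromorphic, hence rational, functions on $\PP^1$. This polynomial defines an algebraic surface over $\PP^1$. Let $S$ be a smooth projective model on which the projection is a morphism, and let $\Psi$ be the map induced by $(l,t,t')$.
\end{proof}

The next lemma is known (\cite{Ta}, \cite{vD}). We give the short verification in our coordinates.

\begin{lem}\label{alpoge}
Let $X_0$ be the set of $(w,T)\in\C^3\times\PP^1$ such that $T$ is a simple root of the binary cubic (\ref{cubic}). Then
$$(x,y,z)\mapsto\bigl(\A(x,y,z),\;y+1/x\bigr)$$
is an isomorphism from $\C^3$ onto $X_0$.
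\end{lem}

\begin{proof}
Let $w=\A(x,y,z)$ and $T=y+1/x$, with $x\ne0$. Substitution gives
$$P_w(T)=0,\qquad P_w'(T)=2/x.$$
Conversely, a point of $X_0$ with $T$ finite determines $x=2/P_w'(T)$, then $y$, and then $z$ through $\A_3=w_3$. The two displayed equations force $\A_2=w_2$ and $\A_1=w_1$.

The points of $X_0$ with $T=\infty$ are those with $w_3=0$, and $\A(0,y,z)=(z+4y^2,y,0)$. The map is therefore a bijective morphism between smooth varieties, hence an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} L. Alp\"oge, announcement of a counterexample to the Jacobian conjecture, July 2026.

\bibitem{CX} X. Chen and F. Xavier, \emph{Finiteness of prescribed fibers of local biholomorphisms: a geometric approach}, Math. Ann. 362 (2015).

\bibitem{vD} R. van Dobben de Bruyn, \emph{Divisors in projective bundles over the projective line whose complement is affine space}, arXiv:2608.27341.

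\bibitem{EH} D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987).

\bibitem{Fu} T. Fujita, \emph{Classification Theories of Polarized Varieties}, Cambridge University Press, 1990.

\bibitem{Ga} S. Gao, \emph{Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222.

\bibitem{Ha} R. Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969).

\bibitem{JP} M. Jarnicki and P. Pflug, \emph{Extension of Holomorphic Functions}, de Gruyter, 2000.

\bibitem{N1} T. Nishino, \emph{Nouvelles recherches sur les fonctions enti\`eres de plusieurs variables complexes (V)}, J. Math. Kyoto Univ. 15 (1975).

\bibitem{N2} T. Nishino, \emph{Function Theory in Several Complex Variables}, American Mathematical Society, 2001.

\bibitem{NX} S. Nollet and F. Xavier, \emph{Holomorphic injectivity and the Hopf map}, Geom. Funct. Anal. 14 (2004); arXiv:math/0501196.

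\bibitem{Oh} T. Ohsawa, \emph{$L^2$ proof of Nishino's rigidity theorem}, Kyoto J. Math. 60 (2020).

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).

\bibitem{Ra} C. P. Ramanujam, \emph{A topological characterisation of the affine plane as an algebraic variety}, Ann. of Math. 94 (1971).

\bibitem{St} W. Stoll, \emph{The growth of the area of a transcendental analytic set I, II}, Math. Ann. 156 (1964).

\bibitem{Ta} T. Tao, \emph{A digestion of the Jacobian conjecture counterexample}, blog post, 21 July 2026.

\bibitem{X} F. Xavier, \emph{Conformal geometry, Euler numbers, and global invertibility in higher dimensions}, arXiv:2002.12884.

\end{thebibliography}

\end{document}
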